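\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\W}{\mathcal W}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cum}{cum}

\title{Optimal lag window selection by isotonic regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We choose the lag window of a spectral density estimator, shape and bandwidth together, by one isotonic regression of the squared sample autocovariances. For a linear process with more than eight moments, the estimator is asymptotically as good as the best nonincreasing window whenever the spectral density is square integrable and is not a trigonometric polynomial. For short memory nonlinear processes we prove a finite sample oracle inequality with leading constant one and a cube root remainder. No estimator has a remainder of smaller order.
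\end{abstract}

\section{Introduction}

The classical way to estimate a spectral density is to damp the sample autocovariances by a lag window and take the Fourier transform [cf.\ Parzen (1957)]. The result depends on the bandwidth and on the shape of the window. A shape that suits a twice differentiable spectrum gives the wrong rate for an ARMA process, and a spectrum with a pole calls for yet another one. Lomnicki and Zaremba (1957) found the weights that minimize the mean integrated squared error, but these depend on the unknown autocovariances. The problem is to choose the window from the data and do as well as the best window for the process at hand. For the bandwidth of a probability density estimator, Stone (1984) solved the corresponding problem without any smoothness assumption. To our knowledge, no result of comparable generality is available for lag windows.

Cross-validation of spectral estimators was proposed by Hurvich (1985) and Beltr\~ao and Bloomfield (1987). Robinson (1991) proved its optimality, for relative squared error, with a fixed window, a linear process with a smooth positive spectrum, and truncation points of order $n^{1/5}$. This is also the framework of Hsieh and Hurvich (2026). The plug-in rules of B\"uhlmann (1996) and Politis (2003) rely on smoothness or on a regular decay of the autocovariances. The closest results are those of Efromovich and Pinsker (1986), Golubev (1993) and Efromovich (1998), who obtain exact minimax constants over smoothness classes of Gaussian series. Adaptation up to a constant factor is treated by Comte (2001) and, in operator norm, by Huang, Ing and Tsay (2026). Optimality for the individual process is known for the order of an autoregression, when the spectrum is bounded above and away from zero; see Shibata (1981) and, for nonlinear processes, Jirak and K\"ostenberger (2024).

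We impose an order restriction on the window and none on the spectral density. Minimizing a risk estimate over monotone weights is an idea of Beran and D\"umbgen (1998), who used it for independent observations; see also Chen, Klusowski and Tan (2023). The slight inflation of the variance used below follows the penalized Stein rule of Cavalier and Tsybakov (2001). Efromovich (2008) gives related oracle inequalities for probability densities. In regression with independent errors, the remainder obtained by Peng, Li and Yang (2023) is the square root of the normalized oracle risk, times logarithms. Here it is a cube root, although the errors are dependent, have an unknown variance and have only a few moments.

Let $X_1,\dots,X_n$, $n\ge2$, be observations of a stationary process with unknown mean, autocovariances $\gamma_k$ with $\gamma_0>0$, and square integrable spectral density $f$. Put $N=\lfloor n/2\rfloor$ and
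\[
v=\sum_{k\in\mathbb Z}\gamma_k^2=2\pi\int_{-\pi}^{\pi}f^2,\qquad
\hat\gamma_k=\frac1{n-k}\sum_{t=1}^{n-k}(X_t-\bar X)(X_{t+k}-\bar X).
\]

\begin{definition}
Let $\W=\{w:1\ge w_1\ge\dots\ge w_N\ge0\}$. For $w\in\W$ let
\[
\hat f_w(\lambda)=\frac1{2\pi}\Big\{\hat\gamma_0+2\sum_{k=1}^Nw_k\hat\gamma_k\cos k\lambda\Big\}.
\]
The risk of an estimator $\tilde f$ is $R_n(\tilde f)=\E\int_{-\pi}^\pi(\tilde f-f)^2$, and the oracle risk is $R_n^*=\min_{w\in\W}R_n(\hat f_w)$.
\end{definition}

The set $\W$ contains the truncated, Bartlett, Parzen, Tukey--Hanning and trapezoidal windows, with every truncation point up to $n/2$. Their versions with divisor $n$ in $\hat\gamma_k$ are included, since $1-k/n$ is decreasing.

Let $I_n(\lambda)=(2\pi n)^{-1}|\sum_t(X_t-\bar X)e^{-it\lambda}|^2$ be the periodogram, and put
\[
\hat v=\pi\int_{-\pi}^\pi I_n^2,\qquad \hat\kappa=\frac{\pi^3}3\int_{-\pi}^\pi I_n^4,\qquad
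\Lambda=(\hat v\hat\kappa^2)^{1/5},\qquad s_k=\frac{\hat v+\Lambda k^{-2/5}}{n-k}.
\]
Our estimator is $\hat f_n=\hat f_{\hat w}$, where
\begin{equation}\label{eq:def}
\hat w=\mathop{\arg\min}_{w\in\W}Q(w),\qquad Q(w)=\sum_{k=1}^N\{(1-w_k)^2\hat\gamma_k^2+2w_ks_k\}.
\end{equation}
For a constant sample we take $\hat w=0$. The variance of $\hat\gamma_k$ is about $v/(n-k)$, so without $\Lambda$ the criterion would be a nearly unbiased estimate of $\pi R_n(\hat f_w)$, up to an additive constant. The term $\Lambda k^{-2/5}$ keeps the window from fitting noise at large lags, and it is larger when the spectrum has sharp peaks. The window $\hat w$ is unchanged by a shift or a rescaling of the data. If a nonnegative estimate is wanted, taking the positive part of $\hat f_n$ only lowers the loss.

Section~\ref{sec:id} identifies $\hat w$ through a least concave majorant. Section~\ref{sec:lower} bounds from below the regret $R_n(\tilde f)-R_n^*$ of any estimator. Section~\ref{sec:oracle} states the oracle inequalities, and Section~\ref{sec:ex} evaluates them in two examples. Their proofs are in Section~\ref{sec:proofs}.

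\section{Identification of the estimator}\label{sec:id}

For $w\in\W$ and $0<u<1$, let $m_u(w)=\#\{k:w_k>u\}$. For a $C^1$ function $h$ and real numbers $x_k$,
\begin{equation}\label{eq:layer}
\sum_{k=1}^N\{h(w_k)-h(0)\}x_k=\int_0^1h'(u)\sum_{k\le m_u(w)}x_k\,du.
\end{equation}
The next lemma is a form of the classical description of isotonic regression [cf.\ Robertson, Wright and Dykstra (1988)].

\begin{lemma}\label{lem:iso}
Let $a_k\ge0$ and $b_k>0$ have partial sums $A_j$ and $B_j$. Let $t_k$ be the slope on $(B_{k-1},B_k)$ of the least concave majorant of the points $(B_j,A_j)$, $0\le j\le N$. Then $\sum_k\{(1-w_k)^2a_k+2w_kb_k\}$ has the unique minimizer $w_k=1-1/\max(t_k,1)$ in $\W$. For all $m\le N$ and $c>0$, it satisfies
\begin{equation}\label{eq:kkt}
\sum_{k\le m}(1-w_k)a_k\le B_m,\qquad \sum_{k:\,w_k=c}\{(1-c)a_k-b_k\}=0.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:layer}, the criterion equals $A_N+2\int_0^1\{B_{m_u(w)}-(1-u)A_{m_u(w)}\}\,du$. For all but finitely many $u$, the only minimizer of $m\mapsto B_m-(1-u)A_m$ is $\#\{k:t_k>1/(1-u)\}$. This is $m_u(w)$ for the stated $w$. Since $w_1<1$, we stay in $\W$ if we raise $w_1,\dots,w_m$ by the same small amount, or move the value $c$ slightly in either direction. Differentiation gives \eqref{eq:kkt}.
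\end{proof}

Applied to \eqref{eq:def}, the lemma gives the following result.

\begin{theorem}
For a nonconstant sample, $\hat w_k=1-1/\max(\hat t_k,1)$, where $\hat t$ is the nonincreasing isotonic regression of the ratios $\hat\gamma_k^2/s_k$ with weights $s_k$.
\end{theorem}

Thus the fast Fourier transform and one pass of the pool adjacent violators algorithm give $\hat w$ in $O(n\log n)$ operations.

\section{Lower bound for the minimax regret}\label{sec:lower}

We write $\|\cdot\|$ and $\|\cdot\|_\HS$ for the operator and Hilbert--Schmidt norms. Let $\Sigma$ be the covariance matrix of $X=(X_1,\dots,X_n)'$, let $P$ be the orthogonal projection on the vectors with zero sum, and let $E_k$ be the symmetric matrix with $x'E_kx=\sum_{t\le n-k}x_tx_{t+k}$. Then $(n-k)\hat\gamma_k=X'PE_kPX$. We have $\|E_k\|\le1$, and $\|E_k\|_\HS^2=(n-k)/2$ for $k\ge1$. The difference $PE_kP-E_k$ is a sum of two matrices of rank and norm at most one.

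\begin{definition}
Let $\mathcal G(n,m)$ be the set of centered stationary Gaussian processes with $\gamma_0=1$, $|\gamma_k|\le n^{-2/5}$ for $1\le k\le m$, and $\gamma_k=0$ for $k>m$.
\end{definition}

\begin{theorem}\label{th:lower}
There are absolute constants $c,C,n_0>0$ such that, for $n\ge n_0$ and $1\le m\le n^{1/5}$, we have $R_n^*\le Cm/n$ on $\mathcal G(n,m)$ and
\[
\inf_{\tilde f}\ \sup_{\mathcal G(n,m)}\{R_n(\tilde f)-R_n^*\}\ge\frac{cm^{1/3}-C}{n},
\]
where $\tilde f$ ranges over all estimators.
\end{theorem}

\begin{proof}
Every sequence $(\gamma_k)$ as in the definition is positive definite for large $n$, and the eigenvalues of $\Sigma$ are within $2mn^{-2/5}$ of one. Put $\theta_k=\sqrt n\gamma_k$. The matrix facts above give $|\E\hat\gamma_k-\gamma_k|\le2\|\Sigma\|/(n-k)$ and $\operatorname{var}\hat\gamma_k\le\|\Sigma\|^2/(n-k)$, with an extra factor two in the variance at $k=0$. Since $m^2n^{-2/5}\le1$, every $w\in\W$ that vanishes beyond $m$ satisfies
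\begin{equation}\label{eq:up}
\pi nR_n(\hat f_w)\le\sum_{k\le m}\{(1-w_k)^2\theta_k^2+w_k^2\}+C.
\end{equation}
The choice $w_1=\dots=w_m=1$ proves the first claim.

For the second we may assume that $m=J^3$ with $J$ an integer. Split the lags into $J$ consecutive blocks of length $J^2$. Put $a_j=1+j/J$ and $\epsilon=c_0/J$, where $c_0\le1/2$ is a small constant. Let $\sigma_1,\dots,\sigma_J$ be independent uniform signs. Given the signs, let the $\vartheta_k$ be independent centered normal variables, with variance $1/(a_j+\sigma_j\epsilon)\le1$ in block $j$. Set $\theta_k=\chi(\vartheta_k)$, where $\chi$ is smooth, $|\chi'|\le1$, $|\chi|\le n^{1/10}$, and $\chi(x)=x$ for $|x|\le n^{1/10}/2$. This defines a prior on $\mathcal G(n,m)$.

The weights $1/(1+a_j+\sigma_j\epsilon)$ are nonincreasing in $j$. Use them in \eqref{eq:up} and note that $|\theta_k|\le|\vartheta_k|$. With $a=a_j$, a lag in block $j$ then contributes to the prior mean of $\pi nR_n^*$ at most
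\begin{equation}\label{eq:avg}
\frac12\Big(\frac1{1+a+\epsilon}+\frac1{1+a-\epsilon}\Big)\le\frac1{1+a}+\frac{\epsilon^2}{(1+a)^3}+C\epsilon^4.
\end{equation}

Let $\tilde\theta_k=\sqrt n\int\tilde f(\lambda)\cos k\lambda\,d\lambda$. Bessel's inequality gives $\pi n\int(\tilde f-f)^2\ge\sum_{k\le m}(\tilde\theta_k-\theta_k)^2$. We apply the van Trees inequality [cf.\ Gill and Levit (1995)] in the coordinate $\vartheta_k$:
\[
\E(\tilde\theta_k-\vartheta_k)^2\ge1/(\E\,\mathcal I_k+\mathcal J_k).
\]
Here $\mathcal I_k$ and $\mathcal J_k$ are the Fisher informations of the data and of the prior, and expectations include the prior. There are no boundary terms, because the likelihood is bounded in $\vartheta$ and the prior has Gaussian tails. We bound the Toeplitz trace as in Anevski and Soulier (2011, proof of Theorem~4):
\[
\mathcal I_k=\frac2n\chi'(\vartheta_k)^2\tr\{(\Sigma^{-1}E_k)^2\}\le\|\Sigma^{-1}\|^2\le1+Cmn^{-2/5}.
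\]
The score of the prior is $-\vartheta_k(a+\epsilon\mu)$, where $\mu=\E[\sigma_j\mid\vartheta]$. Since $\E\vartheta_k^2=a/(a^2-\epsilon^2)$ and $\E\vartheta_k^2\mu=-\epsilon/(a^2-\epsilon^2)$,
\[
\mathcal J_k=a-\frac{a\epsilon^2}{a^2-\epsilon^2}+\epsilon^2\E\vartheta_k^2\mu^2\le a-\frac{\epsilon^2}a+\epsilon^2(3\E|\mu|)^{1/2}.
\]
Now $\E|\mu|$ is the total variation distance between the two possible laws of block $j$. By Pinsker's inequality it is at most $CJ\epsilon=Cc_0$. Also $\E(\theta_k-\vartheta_k)^2\le Cn^{-2}$. By convexity of $1/(1+x)$, it follows that
\[
\E(\tilde\theta_k-\theta_k)^2\ge\frac1{1+a}+\frac{\epsilon^2}{a(1+a)^2}-Cc_0^{1/2}\epsilon^2-Cmn^{-2/5}.
\]
Subtract \eqref{eq:avg}. As $1\le a\le2$, the difference is at least $\epsilon^2(1/54-Cc_0^{1/2})-Cmn^{-2/5}$. It remains to fix $c_0$ small and sum over the $J^3$ lags.
\end{proof}

\section{Oracle inequalities}\label{sec:oracle}

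The two theorems of this section concern the same estimator \eqref{eq:def}. Identity \eqref{eq:layer} reduces both to moment bounds for sums over intervals of lags.

\subsection{Short memory nonlinear processes}

We use the dependence measure of Wu (2005).

\begin{assumption}\label{as:short}
We have $X_t=G(\varepsilon_t,\varepsilon_{t-1},\dots)\in L^p$ for some $p>8$, with $G$ measurable and $(\varepsilon_t)$ i.i.d. Let $\delta(j)$ be the $L^p$ norm of the change in $X_j$ when $\varepsilon_0$ is replaced by an independent copy. For some $M<\infty$,
\[
\sum_{j\ge0}\delta(j)\le M\gamma_0^{1/2},\qquad
\sum_j|j|\gamma_j^2+\sum_{i,j,k}|\cum(X_0,X_i,X_j,X_k)|\le M\gamma_0^2.
\]
\end{assumption}

\begin{remark}
The assumption holds when $\delta(j)$ decays geometrically [cf.\ Wu and Shao (2004) for the cumulants]. It also holds for $X_t=\sum_{j\ge0}a_j\varepsilon_{t-j}$ if $\varepsilon_0\in L^p$ and $\sum_j(|a_j|+ja_j^2)<\infty$. The spectral density may vanish and need not be differentiable.
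\end{remark}

\begin{theorem}\label{th:short}
Under Assumption~\ref{as:short} there is a constant $C$, depending only on $p$ and $M$, such that for all $n\ge2$,
\[
R_n(\hat f_n)\le R_n^*+C\,\frac vn\Big(1+\frac{nR_n^*}{v}\Big)^{1/3}.
\]
If $f$ is not a trigonometric polynomial, then $nR_n^*\to\infty$, and hence $R_n(\hat f_n)/R_n^*\le1+O\{(nR_n^*)^{-2/3}\}$.
\end{theorem}

\begin{remark}
The classes in Theorem~\ref{th:lower} satisfy Assumption~\ref{as:short} with a common $M$. Indeed, for large $n$ the Fourier coefficients of $2\pi f-1$ have absolute sum at most $1/2$. Those of $\log(2\pi f)$ then have absolute sum at most $\log2$, so the Wold coefficients satisfy $\sum|a_j|\le\sqrt2$. For large $m$, the minimax regret on $\mathcal G(n,m)$ is therefore of exact order $m^{1/3}/n$, and $\hat f_n$ attains it. In particular, the exponent $1/3$ cannot be lowered.
\end{remark}

\subsection{Linear processes with a square integrable spectral density}

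\begin{assumption}\label{as:lin}
We have $X_t=\mu+\sum_{j\in\mathbb Z}a_j\varepsilon_{t-j}$ with $\sum a_j^2<\infty$. The $\varepsilon_t$ are i.i.d.\ with mean zero and variance one, and $\E|\varepsilon_0|^p<\infty$ for some $p>8$.
\end{assumption}

\begin{theorem}\label{th:long}
Let Assumption~\ref{as:lin} hold. If $f$ is square integrable and is not a trigonometric polynomial, then
\[
\limsup_{n\to\infty}\frac{R_n(\hat f_n)}{R_n^*}\le1.
\]
\end{theorem}

\begin{remark}
Square integrability cannot be dropped, since without it every $\hat f_w$ has infinite loss. The theorem allows long memory, jumps, and any number of poles at unknown frequencies. Every Gaussian process with a spectral density has a representation as in Assumption~\ref{as:lin}. Trigonometric polynomials are excluded because $R_n^*$ is then at most of the parametric order $1/n$; finite autoregressions are excluded in Shibata (1981) for the same reason.
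\end{remark}

\section{Examples}\label{sec:ex}

Suppose that either theorem applies and that $|\gamma_k|$ is positive and nonincreasing. The ideal weights $\gamma_k^2/\{\gamma_k^2+v/(n-k)\}$ then belong to $\W$, so the order restriction costs nothing. The risk approximations \eqref{eq:cmp1} and \eqref{eq:cmp2} below, together with $k\gamma_k^2\to0$, give
\[
R_n^*\sim\frac1\pi\sum_{k\ge1}\frac{v\gamma_k^2}{v+n\gamma_k^2}.
\]

\begin{example}
Let Assumption~\ref{as:short} hold with $\gamma_k=\gamma_0a^{|k|}$ and $0<|a|<1$, as for an AR(1) process driven by a nonlinear white noise. Then $R_n^*\sim v\log n/\{2\pi n\log(1/|a|)\}$. The relative excess risk of $\hat f_n$ is at most $O\{(\log n)^{-2/3}\}$. The Parzen window, even with its best bandwidth, has only the rate $n^{-4/5}$.
\end{example}

\begin{example}
Let $X$ be an $\operatorname{ARFIMA}(0,d,0)$ process with $0<d<1/4$ that satisfies Assumption~\ref{as:lin}. Then $\gamma_k\sim ck^{2d-1}$. With $s=2-4d$, comparison with $\int_0^\infty(1+x^s)^{-1}dx$ gives
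\[
R_n^*\sim\frac{v}{n}\Big(\frac{nc^2}{v}\Big)^{1/s}\frac1{s\sin(\pi/s)}.
\]
The estimator attains this bound, including the constant, without knowing $d$ or that there is a pole.
\end{example}

\section{Proofs of Theorems \ref{th:short} and \ref{th:long}}\label{sec:proofs}

By shifting and rescaling we assume that $\E X_t=0$ and $v=1$. We lower $p$ if necessary so that $q=p/4\in(2,4]$. The $L^r$ norm of a random variable is $\|\cdot\|_r$. We write $|\cdot|_r$ for the $\ell^r$ norm of a sequence and for the norm of $L^r(d\lambda/2\pi)$. For $0\le k<n$ put
\[
z_k=\sqrt n\,(1-k/n)(\hat\gamma_k-\gamma_k),\qquad \beta_k=\E z_k^2-(1-k/n),
\]
and let
\[
T(m)=\sum_{|k|>m}\gamma_k^2,\qquad D=\min\{m\ge1:nT(m)\le m\},\qquad \omega_n=\sum_j\min(|j|/n,1)\gamma_j^2.
\]
The integer $D\le n$ is the effective number of lags. It tends to infinity unless $f$ is a trigonometric polynomial. We work under three conditions, which involve a constant $C_0$ and a number $K\in[1,D]$.
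\begin{enumerate}
\item[(A1)] For all real $c_0,\dots,c_{n-1}$, $\ \|\sum_kc_kz_k\|_q^2\le C_0K(|c|_2^2+|c|_1^2/D)$.
\item[(A2)] For all $A\subset\{0,\dots,n-1\}$ and $c_k\in[0,1]$, $\ \|\sum_{k\in A}c_k\{z_k^2-(1-k/n)\}\|_q^2\le C_0K|A|$.
\item[(A3)] $n\omega_n^2\le C_0K$ and $\E\hat\kappa\le C_0K$.
\end{enumerate}

For $1\le k\le N$ put $\theta_k=\sqrt n\gamma_k$, $v_k=n/(n-k)\in[1,2]$, $\tau_k=\theta_k^2+v_k$ and
\[
\zeta_{1k}=\theta_kv_kz_k,\qquad \zeta_{2k}=v_k^2z_k^2-v_k,\qquad \zeta_{3k}=(\hat v-1)v_k.
\]
Then $n\hat\gamma_k^2=\tau_k+2\zeta_{1k}+\zeta_{2k}$. Define $L(w)=n\sum_{k=1}^N(w_k\hat\gamma_k-\gamma_k)^2$ and $r(w)=\sum_{k=1}^N\{(1-w_k)^2\theta_k^2+w_k^2v_k\}$. For fixed or random $w$,
\begin{align}
\pi nR_n(\hat f_w)&=\E L(w)+\tfrac12\E z_0^2+n\sum_{k>N}\gamma_k^2,\label{eq:risk}\\
L(w)&=r(w)+\sum_k\{w_k^2\zeta_{2k}-2w_k(1-w_k)\zeta_{1k}\},\label{eq:L}\\
nQ(w)&=r(w)+\sum_k\{v_k+(1-w_k)^2(2\zeta_{1k}+\zeta_{2k})+2w_k\zeta_{3k}+2\Lambda k^{-2/5}v_kw_k\}.\label{eq:Q}
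\end{align}

Let $w^\circ$ minimize $r$ over $\W$, and put $r^\circ=r(w^\circ)$. Lemma~\ref{lem:iso} applies with $a_k=\tau_k$ and $b_k=v_k$. By \eqref{eq:kkt}, a level set $\{w^\circ_k=c\}$ with $c>0$ contributes $c\sum v_k$ to $r^\circ$. Hence
\begin{equation}\label{eq:mass}
\sum_k\tau_kw_k^\circ(1-w_k^\circ)=\sum_kv_kw_k^\circ\le r^\circ.
\end{equation}
With $m_0=m_{1/2}(w^\circ)$ we thus have
\begin{equation}\label{eq:m0}
m_u(w^\circ)\le r^\circ/u,\qquad m_0\le2r^\circ,\qquad \sum_{m_0<k\le N}\theta_k^2\le4r^\circ.
\end{equation}
The window truncated at $D$ gives the first of the following bounds, and \eqref{eq:m0} gives the second:
\begin{equation}\label{eq:D}
r^\circ\le3D,\qquad D\le1+8\Big(r^\circ+n\sum_{k>N}\gamma_k^2\Big).
\end{equation}

\begin{lemma}\label{lem:main}
Assume (A1)--(A3). There is a constant $C$, depending only on $q$ and $C_0$, such that $\|\hat v-1\|_q\le C(K/n)^{1/2}$ and, for every $\ell>0$,
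\[
\E L(\hat w)-\E L(w^\circ)\le C\Big\{K^{2/3}D^{1/3}+K\log_+\frac K{\ell^{5/2}}+K\,\pr(\Lambda<\ell)^{1-2/q}\log\frac{en}K\Big\}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: moment and maximal bounds.} By Parseval's identity,
\[
2\hat v=\sum_{|k|<n}\{(1-|k|/n)\gamma_k+n^{-1/2}z_{|k|}\}^2.
\]
Expand the square. The deterministic part is within $2\omega_n$ of one. The cross term has $L^q$ norm at most $C(K/n)^{1/2}$ by (A1), since $\sum_{0\le k<n}|\gamma_k|\le\sqrt{D+1}+\sqrt{nT(D)}\le3\sqrt D$. By (A2), the last part is within $C(K/n)^{1/2}$ of $n^{-1}\sum_{|k|<n}(1-|k|/n)=1$. This proves the bound for $\hat v$. H\"older's inequality then gives
\begin{equation}\label{eq:Lam}
\E\Lambda^{5/3}\le(\E\hat v)^{1/3}(\E\hat\kappa)^{2/3}\le CK^{2/3}.
\end{equation}

For an interval $A\subset\{1,\dots,N\}$ put
\[
\tau(A)=\sum_{k\in A}\tau_k,\qquad\rho(A)=\sum_{k\in A}k^{-2/5},\qquad Z(A)=\sum_{i=1}^3\Big|\sum_{k\in A}\zeta_{ik}\Big|.
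\]
Splitting $A$ at $D$ shows that $\sum_{k\in A}|\theta_k|\le2\{D\tau(A)\}^{1/2}$. So (A1), (A2) and the bound for $\hat v$ yield $\|Z(A)\|_q\le C\{K\tau(A)\}^{1/2}$.

We use Theorem~1 of M\'oricz (1976): if $\E|\sum_{k\in A}x_k|^q\le g(A)^{q/2}$ for all intervals $A$, with $g$ additive and $q>2$, then the maximal partial sum over $A$ satisfies the same bound up to a factor depending on $q$. Let $A(m,j)=\{k:m\wedge j<k\le m\vee j\}$, and let $Z_m(t)$ be the maximum of $Z(A(m,j))$ over all $j$ with $\tau(A(m,j))\le t$. Then, for fixed $m$,
\begin{equation}\label{eq:max}
\|Z_m(t)\|_q\le C\sqrt{Kt}.
\end{equation}
Put $U_m(h)=\sup_{t>0}\{Z_m(t)-ht\}_+$. If $U_m(h)>x$, then $Z_m(2^{i+1}x/h)>2^ix$ for some $i\ge0$. Hence $\pr(U_m(h)>x)\le C\{K/(hx)\}^{q/2}$. Integration gives, for every event $\mathcal E$,
\begin{equation}\label{eq:U}
\E[U_m(h)1_{\mathcal E}]\le C(K/h)\,\pr(\mathcal E)^{1-2/q}.
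\end{equation}

\emph{Step 2: the basic inequality.} Put
\[
\Delta_k=\hat w_k-w_k^\circ,\quad V=\sum_k\tau_k\Delta_k^2,\quad A_u=A(m_u(w^\circ),m_u(\hat w)),\quad\Omega=\int_0^1Z(A_u)\,du,
\]
and $e=r(\hat w)-r^\circ$. Since $w^\circ$ minimizes the quadratic function $r$ over a convex set, $e\ge V$. From \eqref{eq:layer}, \eqref{eq:L}, \eqref{eq:Q} and $Q(\hat w)\le Q(w^\circ)$ we get
\[
L(\hat w)-L(w^\circ)\le e+2\Omega,\qquad e\le4\Omega-2\Lambda\sum_kk^{-2/5}v_k\Delta_k.
\]
Using $e\le2e-V$ and $-\Delta_k=2(\Delta_k)_--|\Delta_k|$, we obtain
\[
L(\hat w)-L(w^\circ)\le10\Omega-V-4\Lambda\int_0^1\rho(A_u)\,du+8\Lambda\sum_kk^{-2/5}v_k(\Delta_k)_-.
\]
If $\Lambda>0$, split the last sum at $x=(D/\Lambda)^{5/3}$. For $k\le x$ use the Cauchy--Schwarz inequality. For $k>x$ use $(\Delta_k)_-\le w_k^\circ$ and \eqref{eq:mass}. The last term is then at most
\[
C\Lambda(x^{1/10}V^{1/2}+x^{-2/5}D)\le V/2+C\Lambda^{5/3}D^{1/3}.
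\]
In view of \eqref{eq:Lam}, it suffices to bound the expectation of
\begin{equation}\label{eq:goal}
\Omega-2\epsilon V-\epsilon\Lambda\int_0^1\rho(A_u)\,du,\qquad\epsilon=1/40.
\end{equation}
Split $A_u=A_u'\cup A_u''$ and $V=V'+V''$ according to whether $k\le m_0$ or $k>m_0$. Each of the two intervals has a deterministic endpoint, namely $m_u(w^\circ)\wedge m_0$ and $m_u(w^\circ)\vee m_0$. Put $b=(K/D)^{1/3}\le1$, so that $K/b=b^2D=K^{2/3}D^{1/3}$.

\emph{Step 3: the lags $k\le m_0$.} By \eqref{eq:U},
\[
\E\int_0^1\{Z(A'_u)-\epsilon b\sqrt{1-u}\,\tau(A_u')\}\,du\le CK/b.
\]
A lag $k$ belongs to $A_u$ only when $u$ lies between $w_k^\circ$ and $\hat w_k$. Therefore
\[
\int_0^1b\sqrt{1-u}\,\tau(A_u')\,du\le V'+b^2\sum_{k\le m_0}\tau_k\{(1-w_k^\circ)+(1-\hat w_k)\}.
\]
Here $\sum_{k\le m_0}\tau_k(1-w_k^\circ)\le2r^\circ$ by \eqref{eq:mass}. For the other sum, write $\tau_k=2n\hat\gamma_k^2-(4\zeta_{1k}+2\zeta_{2k}+\tau_k)$ and $1-\hat w_k=\int_0^11\{\hat w_k\le u\}\,du$. The first part of \eqref{eq:kkt} gives
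\[
\sum_{k\le m_0}\tau_k(1-\hat w_k)\le2n\sum_{k\le m_0}s_k+4U_{m_0}(1/4)\le C(\hat vD+\Lambda D^{3/5})+4U_{m_0}(1/4).
\]
By \eqref{eq:Lam} and \eqref{eq:U}, the right side has expectation at most $CD$. Thus
\begin{equation}\label{eq:head}
\E\Big[\int_0^1Z(A_u')\,du-\epsilon V'\Big]\le CK^{2/3}D^{1/3}.
\end{equation}

\emph{Step 4: the lags $k>m_0$.} The function $\psi(u)=\min(u,b\sqrt u)$ has Lipschitz constant one. Hence, by \eqref{eq:mass},
\begin{equation}\label{eq:psi}
\int_0^1\psi(u)\tau(A_u'')\,du\le\sum_{k>m_0}\tau_k|\Delta_k|\big(b\sqrt{w_k^\circ}+|\Delta_k|\big)\le2V''+2b^2r^\circ.
\end{equation}
It remains to bound $\int_0^1\E Y_u\,du$, where
\[
Y_u=Z(A_u'')-\epsilon\psi(u)\tau(A_u'')-\epsilon\Lambda\rho(A_u'').
\]
The range $u\ge b^2$ contributes at most $CK/b$ by \eqref{eq:U}. Let $u<b^2$, so that $\psi(u)=u$, and put $m=m_u(w^\circ)\vee m_0$. By \eqref{eq:m0}, $m\le2r^\circ/u$ and $\tau(A_u'')\le4r^\circ+2|A_u''|\le13n$.

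On the event $\{\Lambda<\ell\}$ we use $Y_u\le\min\{U_m(\epsilon u),Z_m(13n)\}$. By \eqref{eq:max} and \eqref{eq:U}, this event contributes at most
\[
C\,\pr(\Lambda<\ell)^{1-2/q}\int_0^1\min(K/u,\sqrt{Kn})\,du\le CK\,\pr(\Lambda<\ell)^{1-2/q}\log(en/K).
\]

Now let $\Lambda\ge\ell$. If $\tau(A_u'')>24D/u$, then $|A_u''|\ge\tau(A_u'')/4\ge m$. All lags in $A_u''$ are then at most $2|A_u''|$, so $\epsilon\rho(A_u'')\ge c\,\tau(A_u'')^{3/5}$ with an absolute $c>0$. Consequently
\[
Y_u\le Z_m(24D/u)+\tilde Y_u,\qquad\tilde Y_u=\sup_{t>0}\{Z_m(t)-\epsilon ut-c\ell t^{3/5}\}_+.
\]
The first term contributes at most $C\int_0^{b^2}\sqrt{KD/u}\,du\le CK^{2/3}D^{1/3}$. For the second, a dyadic decomposition, \eqref{eq:max} and the bound $\E(Z-x)_+\le\E Z^q/x^{q-1}$ give
\[
\E\tilde Y_u\le C\sum_{t\in2^{\mathbb Z}}\frac{(Kt)^{q/2}}{(ut+\ell t^{3/5})^{q-1}}\le C\frac Ku\Big(\frac{K\sqrt u}{\ell^{5/2}}\Big)^{q/2-1}.
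\]
Indeed, as $2<q\le4$, the terms decay geometrically on both sides of $t=(\ell/u)^{5/2}$. Also $\E\tilde Y_u\le CK/u$ by \eqref{eq:U}. The smaller of these two bounds has integral at most $CK\{1+\log_+(K/\ell^{5/2})\}$ over $(0,1)$. Together with \eqref{eq:head} and \eqref{eq:psi}, these estimates bound the expectation of \eqref{eq:goal} as required.
\end{proof}

\subsection{Proof of Theorem \ref{th:short}}

We check (A1)--(A3) with $K=1$. Constants depend only on $p$ and $M$, and $\delta(j)=0$ for $j<0$.

Take an array of independent copies of the innovations, with infinitely many copies at each time. Call $Y$ a \emph{version} if it is built like $X$ from one fixed copy at each time. For a function $\Phi$ of finitely many versions, let $\Phi^{(s)}$ be obtained by replacing the innovations of time $s$ with fresh ones. Then $Y^{(s)}$ is again a version, and $\|Y_t-Y_t^{(s)}\|_p=\delta(t-s)$. The martingale difference of $\Phi$ at time $s$ is a conditional expectation of $\Phi-\Phi^{(s)}$. So Burkholder's inequality and orthogonality give, for $r\ge2$ [cf.\ Wu (2005)],
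\begin{equation}\label{eq:burk}
\begin{split}
\|\Phi-\E\Phi\|_r^2&\le C_r\sum_s\|\Phi-\Phi^{(s)}\|_r^2,\\
|\operatorname{cov}(\Phi,\Psi)|&\le\sum_s\|\Phi-\Phi^{(s)}\|_2\|\Psi-\Psi^{(s)}\|_2.
\end{split}
\end{equation}
Put $\xi_k(Y)=n^{-1/2}\sum_{t=1}^{n-k}(Y_tY_{t+k}-\gamma_k)$ and $\xi_k=\xi_k(X)$.

\begin{lemma}\label{lem:nonlin}
Under Assumption~\ref{as:short}, $\|\sum_kc_k\xi_k\|_{p/2}\le C|c|_2$. If $|c_k|\le1$ and $A\subset\{0,\dots,n-1\}$, then
\[
\Big\|\sum_{k\in A}c_k(\xi_k^2-\E\xi_k^2)\Big\|_{p/4}\le C|A|^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $Y,Y'$ be versions, $a,a'$ integers and $\sigma,\sigma'$ signs. From \eqref{eq:burk} and the inequalities of H\"older and Young,
\begin{equation}\label{eq:low}
\Big\|\sum_kc_kY_{a+\sigma k}\Big\|_p+\Big\|\sum_kc_k\big(Y_{a+\sigma k}Y'_{a'+\sigma'k}-\E Y_{a+\sigma k}Y'_{a'+\sigma'k}\big)\Big\|_{p/2}\le C|c|_2.
\end{equation}
Also $|\E Y_tY'_{t'}|\le g(t-t')$, where $g(j)=\sum_i\delta(i)\delta(i+j)$ satisfies $|g|_1\le M^2$. We have the identity
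\begin{equation}\label{eq:diff}
\xi_k(Y)-\xi_k(Y^{(s)})=n^{-1/2}\sum_{t=1}^n(Y_t-Y_t^{(s)})W_{tk},\qquad
W_{tk}=Y_{t+k}1_{t+k\le n}+Y^{(s)}_{t-k}1_{t-k\ge1}.
\end{equation}
Put $\bar\delta_s=n^{-1/2}\sum_{t=1}^n\delta(t-s)$, so that $\bar\delta_s\le Mn^{-1/2}$ and $\sum_s\bar\delta_s^2\le M^2$. By \eqref{eq:low} and \eqref{eq:diff}, $\|\sum_kc_k(\xi_k-\xi_k^{(s)})\|_{p/2}\le C|c|_2\bar\delta_s$. With \eqref{eq:burk} this proves the first claim.

Now let $|c_k|\le1$. We show next that
\begin{equation}\label{eq:cubic}
\|\Phi\|_{p/3}\le C|A|^{1/2},\qquad\text{where }\Phi=\sum_{k\in A}c_k\xi_k(Y)Y'_{a+\sigma k}.
\end{equation}
By the covariance bound in \eqref{eq:burk}, each term has mean at most $Cn^{-1/2}$ in absolute value. So $|\E\Phi|\le C|A|^{1/2}$. Further,
\[
\Phi-\Phi^{(s)}=\sum_{k\in A}c_k\xi_k(Y^{(s)})\big(Y'_{a+\sigma k}-Y'^{(s)}_{a+\sigma k}\big)
+n^{-1/2}\sum_{t=1}^n(Y_t-Y_t^{(s)})\sum_{k\in A}c_kW_{tk}Y'_{a+\sigma k}.
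\]
By \eqref{eq:low}, the last inner sum has $L^{p/2}$ norm at most
\[
x_t=C|A|^{1/2}+\sum_{k\in A}\{g(t+k-a-\sigma k)+g(t-k-a-\sigma k)\},
\]
and $\sum_{t=1}^nx_t^2\le C(n|A|+|A|^2)\le Cn|A|$. Thus
\[
\|\Phi-\Phi^{(s)}\|_{p/3}\le C\sum_{k\in A}\delta(a+\sigma k-s)+n^{-1/2}\sum_{t=1}^n\delta(t-s)x_t.
\]
By Young's inequality, the squares of these bounds sum over $s$ to at most $C|A|$. Now \eqref{eq:burk} gives \eqref{eq:cubic}.

Finally let $\Psi=\sum_{k\in A}c_k\xi_k^2$. By \eqref{eq:diff} with $Y=X$,
\[
\Psi-\Psi^{(s)}=n^{-1/2}\sum_{t=1}^n(X_t-X_t^{(s)})\sum_{k\in A}c_kW_{tk}(\xi_k+\xi_k^{(s)}).
\]
The inner sum consists of four sums of the form \eqref{eq:cubic}. Hence $\|\Psi-\Psi^{(s)}\|_{p/4}\le C|A|^{1/2}\bar\delta_s$, and \eqref{eq:burk} completes the proof.
\end{proof}

The variance of $\xi_k$ is
\begin{equation}\label{eq:bartlett}
\E\xi_k^2=\frac1n\sum_j(n-k-|j|)_+\{\gamma_j^2+\gamma_{j-k}\gamma_{j+k}+\cum(X_0,X_k,X_j,X_{j+k})\}.
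\end{equation}
The terms $\gamma_j^2$ give $1-k/n$, with an error of at most $\omega_n\le M/n$. Since $|\gamma|_1\le M^2$, it follows that $\sum_k|\E\xi_k^2-(1-k/n)|\le C$. The correction for the mean is
\[
z_k-\xi_k=n^{-1/2}\bar X\Big\{(n-k)\bar X-\sum_{t\le n-k}X_t-\sum_{t>k}X_t\Big\}.
\]
Hence $\|z_k-\xi_k\|_{2q}\le Cn^{-1/2}$ by \eqref{eq:low}, and so $\|z_k^2-\xi_k^2\|_q\le Cn^{-1/2}$. With Lemma~\ref{lem:nonlin}, these bounds give (A1) and (A2). Also $\E I_n(\lambda)^4\le C$ by \eqref{eq:low}, which gives (A3).

Jensen's inequality shows that $\hat\kappa\ge\hat v^2/6$, so $\Lambda\ge\hat v/3$. Thus $\pr(\Lambda<1/6)\le\pr(\hat v<1/2)\le C/n$. Lemma~\ref{lem:main} with $\ell=1/6$ yields $\E L(\hat w)\le\E L(w^\circ)+CD^{1/3}$.

Taking expectations in \eqref{eq:L}, we find for every fixed $w\in\W$ that
\begin{equation}\label{eq:cmp1}
|\E L(w)-r(w)|\le C+Cn^{-1/2}r(w).
\end{equation}
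Since $T(m)\le M/m$, we have $r^\circ\le3D\le C\sqrt n$. Hence $\E L(w^\circ)\le r^\circ+C$ and $\min_w\E L(w)\ge r^\circ-C$. (The latter is trivial for bounded $n$.) By \eqref{eq:risk}, $n\{R_n(\hat f_n)-R_n^*\}\le CD^{1/3}$. By \eqref{eq:risk} and \eqref{eq:D}, $D\le C(1+nR_n^*)$. Both claims of the theorem follow.\qed

\subsection{Proof of Theorem \ref{th:long}}

Constants may now depend on the law of $\varepsilon_0$. Let $\varphi=2\pi f$, and let $S_m$ be the Fourier partial sum operator of order $m$. Put
\[
T=T(D),\qquad F=|S_D\varphi|_\infty,\qquad\alpha=\max\{2F^2/D,(D/n)^{1/2}\},\qquad K=\alpha D.
\]
We have $D\to\infty$, and $D/n\to0$ because $T(m)\to0$. For every fixed $m$, $F\le\sum_{|k|\le m}|\gamma_k|+\{2DT(m)\}^{1/2}$. Hence $\alpha\to0$. Since $F^2\ge1-T$, for large $n$ we have
\begin{equation}\label{eq:K}
1\le K\le D,\qquad F^2\le K,\qquad T\le D/n\le K/D,\qquad nT^2\le D^2/n\le K.
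\end{equation}
Moreover $|S_n\varphi|_4^4\le8(F^2+2nT^2)$. The $S_m$ are uniformly bounded on $L^4$ by M.~Riesz's theorem, so
\begin{equation}\label{eq:riesz}
\max_{m\le n}|S_m\varphi|_4^4\le CK.
\end{equation}

\begin{lemma}\label{lem:quad}
Let $B_k$ be finitely many symmetric operators of finite rank on $\ell^2(\mathbb Z)$, with diagonals $d_k$. Put $V_k=\varepsilon'B_k\varepsilon-\tr B_k$ and $\Gamma_{kl}=\tr B_kB_l$. Then $\|V_k\|_{2q}\le C\|B_k\|_\HS$ and
\[
\Big\|\sum_k(V_k^2-\E V_k^2)\Big\|_q\le C\Big\{\|\Gamma\|_\HS+\Big\|\sum_kB_k^2\Big\|_\HS+\sum_k|d_k|_2^2\Big\}.
\]
\end{lemma}

\begin{proof}
By truncation we may assume that only finitely many innovations occur. Let $r\ge2$, and let $g_1,\dots,g_\nu$ be fixed functions with $g_i(\varepsilon_0)$ centered and in $L^r$. For a sum over distinct indices,
\begin{equation}\label{eq:chaos}
\Big\|\sum x(i_1,\dots,i_\nu)g_1(\varepsilon_{i_1})\cdots g_\nu(\varepsilon_{i_\nu})\Big\|_r\le C|x|_2.
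\end{equation}
This follows by ordering the indices and applying Burkholder's inequality $\nu$ times. It gives the first claim.

Put $h_{ij}=\varepsilon_i\varepsilon_j-1_{i=j}$ and $\Psi(i,j,l,m)=\sum_kB_k(i,j)B_k(l,m)$. Then $|\Psi|_2=\|\Gamma\|_\HS$ and $\sum_kV_k^2=\sum\Psi(i,j,l,m)h_{ij}h_{lm}$. Split this sum according to the coincidences among the four indices. In each part, $h_{ij}h_{lm}$ is a product of polynomials in distinct innovations. Write each factor as its mean plus a centered term. Only an index common to $\{i,j\}$ and $\{l,m\}$ can have a nonzero mean.

Apart from constants, we obtain a bounded number of sums of the form \eqref{eq:chaos}. If no mean is taken, the coefficients have norm at most $C|\Psi|_2$. Otherwise, up to symmetry and constant factors, they are
\[
\sum_{j\ne i,m}\Psi(i,j,j,m)\quad(i=m\text{ allowed})\qquad\text{or}\qquad\sum_{j\ne m}\Psi(j,j,j,m).
\]
Restoring the omitted values of $j$ changes the norm by at most $2|\Psi|_2$. The full sums are the entries of $\sum_kB_k^2$ and of $\sum_kB_kd_k$. Finally, $|\sum_kB_kd_k|_2^2\le\|\sum_kB_k^2\|\sum_k|d_k|_2^2$.
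\end{proof}

\begin{lemma}\label{lem:lin}
For large $n$, conditions (A1)--(A3) hold with $K=\alpha D$ and a fixed $C_0$. Moreover, $|\E z_k|\le C(D/n)^{1/2}$, $\E z_k^2\le C$ and $\sum_k\beta_k^2\le CK$.
\end{lemma}

\begin{proof}
Write $\Sigma=\Sigma_1+\Sigma_2$, where $\Sigma_1$ contains the lags up to $D$. Then $\|\Sigma_1\|\le F$, $\|\Sigma_1\|_\HS^2\le n$ and $\|\Sigma_2\|_\HS^2\le nT$. By \eqref{eq:K}, $\|\Sigma\|\le2\sqrt D$ and $\tr\Sigma^4\le8(nF^2+n^2T^2)\le CnK$.

Let $H=(a_{t-s})_{1\le t\le n,\,s\in\mathbb Z}$, so that $HH'=\Sigma$, and put
\[
B_k=n^{-1/2}H'PE_kPH,\qquad B_k^\circ=n^{-1/2}H'E_kH.
\]
Both operators have norm at most $2(D/n)^{1/2}$, and their difference has rank at most two. In the notation of Lemma~\ref{lem:quad}, $z_k=V_k+\tr(B_k-B_k^\circ)$. With $d_k^\circ$ the diagonal of $B_k^\circ$, we get
\begin{equation}\label{eq:rank}
(\E z_k)^2+|d_k-d_k^\circ|_2^2+|\tr B_k^2-\tr(B_k^\circ)^2|\le CD/n.
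\end{equation}

The matrix $E(c)=\sum_kc_kE_k$ satisfies $\|E(c)\|\le|c|_1$ and $\|E(c)\|_\HS^2\le n|c|_2^2$. Define nonnegative definite matrices $\Gamma_1,\Gamma_2$ by $c'\Gamma_ic=2n^{-1}\|P\Sigma_iPE(c)\|_\HS^2$. Then
\[
c'\Gamma c=n^{-1}\tr\{(P\Sigma PE(c))^2\}\le c'\Gamma_1c+c'\Gamma_2c,
\]
\[
c'\Gamma_1c\le2\min(F^2|c|_2^2,|c|_1^2),\qquad c'\Gamma_2c\le2T|c|_1^2.
\]
By the first claim of Lemma~\ref{lem:quad} and \eqref{eq:K}, (A1) holds for the $V_k$. By \eqref{eq:rank} it holds for the $z_k$ as well, and $\E z_k^2\le C$.

We next bound the three terms in Lemma~\ref{lem:quad} for the lags in a set $A$. Restricted to $A$, the matrices satisfy $\|\Gamma_1\|\le2F^2$, $\tr\Gamma_1\le2|A|$ and $\tr\Gamma_2\le2T|A|$. Thus
\[
\|\Gamma\|_\HS\le2F|A|^{1/2}+2T|A|\le C(K|A|)^{1/2}.
\]
H\"older's inequality for Schatten norms gives $\|B_k^2\|_\HS\le n^{-1}(\tr\Sigma^4)^{1/2}$, so $\sum_{k\in A}\|B_k^2\|_\HS\le C(K|A|)^{1/2}$.

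For the diagonals, put $\hat a(\lambda)=\sum_ja_je^{ij\lambda}$, so that $|\hat a|_4^4=|\varphi|_2^2=1$. Let $\hat a_s$ be the part of this series with $1-s\le j\le n-s$. Then $\sqrt n\,d_k^\circ(s)$ is the $k$th Fourier coefficient of $|\hat a_s|^2$. The inequality of Rubio de Francia (1985) states that the parts $g_i$ of a Fourier series $g$ over disjoint intervals satisfy $|(\sum_i|g_i|^2)^{1/2}|_4\le C|g|_4$. Applying it to each residue class of $s$ modulo $n$, we obtain
\begin{equation}\label{eq:diag}
\sum_k|d_k^\circ|_2^2\le n^{-1}\sum_s|\hat a_s|_4^4\le C.
\end{equation}
With \eqref{eq:rank}, $\sum_{k\in A}|d_k|_2^2\le C(1+|A|D/n)\le C(K|A|)^{1/2}$.

Let $c_k\in[0,1]$. Lemma~\ref{lem:quad}, applied to the operators $c_k^{1/2}B_k$, bounds the $L^q$ norm of $\sum_{k\in A}c_k(V_k^2-\E V_k^2)$ by $C(K|A|)^{1/2}$. By \eqref{eq:rank} and (A1) for the $V_k$, the same bound holds for $\sum_{k\in A}c_k(\E z_k)V_k$. Hence (A2) will follow from $\sum_k\beta_k^2\le CK$.

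We have $\E z_k^2=2\tr B_k^2+(\E\varepsilon_0^4-3)|d_k|_2^2+(\E z_k)^2$, and $2\tr(B_k^\circ)^2$ is the right side of \eqref{eq:bartlett} without the cumulant. Also $\omega_n\le D/n+T\le2D/n$. Therefore
\[
|\beta_k|\le C\frac Dn+C|d_k^\circ|_2^2+\Big|\frac1n\sum_j(n-k-|j|)_+\gamma_{j-k}\gamma_{j+k}\Big|.
\]
Since $k+|j|=\max(|j-k|,|j+k|)$, the expression in the last term is the average, over $0\le m<n$, of the Fourier coefficient of $(S_m\varphi)^2$ at $2k$. By \eqref{eq:riesz}, its $\ell^2$ norm in $k$ is at most $C\sqrt K$. With \eqref{eq:K} and \eqref{eq:diag}, this proves $\sum_k\beta_k^2\le CK$.

For (A3), note first that $n\omega_n^2\le4K$. Next,
\[
2\pi I_n(\lambda)\le\frac2n\Big|\sum_tX_te^{-it\lambda}\Big|^2+\frac{2\bar X^2}n\Big|\sum_te^{-it\lambda}\Big|^2.
\]
By \eqref{eq:chaos}, the fourth moment of the first term is at most a constant times the fourth power of the Fej\'er mean $n^{-1}\sum_{m<n}S_m\varphi(\lambda)$. Its integral is at most $CK$ by \eqref{eq:riesz}. For the second term, the integrated fourth moment is at most $Cn^3\E\bar X^8\le C\|\Sigma\|^4/n\le CK$.
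\end{proof}

We now show that the bound in Lemma~\ref{lem:main} is $o(D)$ for a suitable $\ell$. Its first term is $\alpha^{2/3}D$. If $\alpha=(D/n)^{1/2}$, take $\ell=K^{2/5}$. The second term then vanishes, and the third is at most $D\alpha\log(e/\alpha^3)$.

Otherwise $K=2F^2$. Put $\hat\varphi=2\pi I_n$. The $k$th Fourier coefficient of $\hat\varphi-\varphi$ is $n^{-1/2}z_k-(k/n)\gamma_k$ for $0\le k<n$. Hence
\[
\E|S_D(\hat\varphi-\varphi)|_\infty^2\le(2D+1)\,\E|S_D(\hat\varphi-\varphi)|_2^2\le CD^2/n.
\]
By Markov's inequality and $\alpha\ge(D/n)^{1/2}$, we have $|S_D\hat\varphi|_\infty\ge F/2$ and $\hat v\ge1/2$ outside an event of probability at most $C(D/n)^{1/2}$. The Dirichlet kernel of order $D$ has $L^{4/3}$ norm at most $CD^{1/4}$, so $|S_D\hat\varphi|_\infty\le CD^{1/4}|\hat\varphi|_4$. Since $\hat\kappa=|\hat\varphi|_4^4/24$, outside that event
\[
\Lambda^{5/2}=\hat v^{1/2}\hat\kappa\ge4cF^4/D=c\alpha K
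\]
for an absolute $c>0$. Take $\ell^{5/2}=c\alpha K$. The last two terms in Lemma~\ref{lem:main} are then at most
\[
CD\alpha\Big\{\log\frac e\alpha+\Big(\frac Dn\Big)^{1/2-1/q}\log\frac{en}{\alpha D}\Big\}\le CD\alpha\log\frac e\alpha.
\]
In both cases $\E L(\hat w)\le\E L(w^\circ)+o(D)$.

Finally, \eqref{eq:L} and Lemma~\ref{lem:lin} give, for every fixed $w\in\W$,
\begin{equation}\label{eq:cmp2}
|\E L(w)-r(w)|\le C\{Kr(w)\}^{1/2}+C(D/n)^{1/2}r(w)\le C\alpha^{1/2}\{D+r(w)\}.
\end{equation}
Thus both $\E L(w^\circ)$ and $\min_w\E L(w)$ equal $r^\circ+o(D)$. By \eqref{eq:risk}, $n\{R_n(\hat f_n)-R_n^*\}\le o(D)$. By \eqref{eq:risk} and \eqref{eq:D}, $\pi nR_n^*\ge D/8-o(D)$. This proves the theorem.\qed

\begin{thebibliography}{99}\small
\bibitem{AS} Anevski, D. and Soulier, P. (2011). Monotone spectral density estimation. \emph{Ann. Statist.} \textbf{39} 418--438.
\bibitem{BB} Beltr\~ao, K. I. and Bloomfield, P. (1987). Determining the bandwidth of a kernel spectrum estimate. \emph{J. Time Ser. Anal.} \textbf{8} 21--38.
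\bibitem{BD} Beran, R. and D\"umbgen, L. (1998). Modulation of estimators and confidence sets. \emph{Ann. Statist.} \textbf{26} 1826--1856.
\bibitem{Bu} B\"uhlmann, P. (1996). Locally adaptive lag-window spectral estimation. \emph{J. Time Ser. Anal.} \textbf{17} 247--270.
\bibitem{CT} Cavalier, L. and Tsybakov, A. B. (2001). Penalized blockwise Stein's method, monotone oracles and sharp adaptive estimation. \emph{Math. Methods Statist.} \textbf{10} 247--282.
\bibitem{CKT} Chen, X., Klusowski, J. M. and Tan, Y. S. (2023). Error reduction from stacked regressions. arXiv:2309.09880.
\bibitem{Co} Comte, F. (2001). Adaptive estimation of the spectrum of a stationary Gaussian sequence. \emph{Bernoulli} \textbf{7} 267--298.
\bibitem{E98} Efromovich, S. (1998). Data-driven efficient estimation of the spectral density. \emph{J. Amer. Statist. Assoc.} \textbf{93} 762--769.
\bibitem{E08} Efromovich, S. (2008). Adaptive estimation of and oracle inequalities for probability densities and characteristic functions. \emph{Ann. Statist.} \textbf{36} 1127--1155.
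\bibitem{EP} Efromovich, S. and Pinsker, M. S. (1986). Self-tuning algorithm for minimax nonparametric estimation of spectral density. \emph{Probl. Inf. Transm.} \textbf{22}.
\bibitem{GL} Gill, R. D. and Levit, B. Y. (1995). Applications of the van Trees inequality: a Bayesian Cram\'er--Rao bound. \emph{Bernoulli} \textbf{1} 59--79.
\bibitem{Go} Golubev, G. K. (1993). Nonparametric estimation of smooth spectral densities of Gaussian stationary sequences. \emph{Theory Probab. Appl.} \textbf{38} 630--639.
\bibitem{HH} Hsieh, M.-C. and Hurvich, C. (2026). On the expectation of the local-to-zero cross-validated log likelihood criterion for bandwidth selection in kernel spectral estimation. arXiv:2607.16535.
\bibitem{HIT} Huang, H.-H., Ing, C.-K. and Tsay, R. S. (2026). Adaptive banding and tapering estimation for high-dimensional covariance matrices under operator norm. arXiv:2612.19313.
\bibitem{Hu} Hurvich, C. M. (1985). Data-driven choice of a spectrum estimate: extending the applicability of cross-validation methods. \emph{J. Amer. Statist. Assoc.} \textbf{80} 933--940.
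\bibitem{JK} Jirak, M. and K\"ostenberger, G. (2024). Sharp oracle inequalities and universality of the AIC and FPE. arXiv:2406.13513.
\bibitem{LZ} Lomnicki, Z. A. and Zaremba, S. K. (1957). On estimating the spectral density function of a stochastic process. \emph{J. Roy. Statist. Soc. Ser. B} \textbf{19} 13--37.
\bibitem{Mo} M\'oricz, F. (1976). Moment inequalities and the strong laws of large numbers. \emph{Z. Wahrsch. Verw. Gebiete} \textbf{35} 299--314.
\bibitem{Pa} Parzen, E. (1957). On consistent estimates of the spectrum of a stationary time series. \emph{Ann. Math. Statist.} \textbf{28} 329--348.
\bibitem{PLY} Peng, J., Li, Y. and Yang, Y. (2023). On optimality of Mallows model averaging. arXiv:2309.13239.
\bibitem{Po} Politis, D. N. (2003). Adaptive bandwidth choice. \emph{J. Nonparametr. Stat.} \textbf{15} 517--533.
\bibitem{RWD} Robertson, T., Wright, F. T. and Dykstra, R. L. (1988). \emph{Order Restricted Statistical Inference}. Wiley, Chichester.
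\bibitem{Ro} Robinson, P. M. (1991). Automatic frequency domain inference on semiparametric and nonparametric models. \emph{Econometrica} \textbf{59} 1329--1363.
\bibitem{RdF} Rubio de Francia, J. L. (1985). A Littlewood--Paley inequality for arbitrary intervals. \emph{Rev. Mat. Iberoamericana} \textbf{1}(2) 1--14.
\bibitem{Sh} Shibata, R. (1981). An optimal autoregressive spectral estimate. \emph{Ann. Statist.} \textbf{9} 300--306.
\bibitem{St} Stone, C. J. (1984). An asymptotically optimal window selection rule for kernel density estimates. \emph{Ann. Statist.} \textbf{12} 1285--1297.
\bibitem{Wu} Wu, W. B. (2005). Nonlinear system theory: another look at dependence. \emph{Proc. Natl. Acad. Sci. USA} \textbf{102} 14150--14154.
\bibitem{WS} Wu, W. B. and Shao, X. (2004). Limit theorems for iterated random functions. \emph{J. Appl. Probab.} \textbf{41} 425--436.
\end{thebibliography}

\end{document}
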